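\documentclass{article}

\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\g}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\dr}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Sr}{\mathcal{S}}
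\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Nr}{\mathcal{N}}
\newcommand{\Arond}{\mathring{A}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\zb}{{\bar z}}

\title{Rigidity and energy bounds for Willmore surfaces of $\R^3$\\ with bounded index in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, up to conformal transformations, the Clifford torus is the only Willmore torus of $\R^3$ which is stable in $\R^4$. We also prove that the energy of every closed oriented Willmore surface of $\R^3$ is bounded linearly by its genus and its Morse index in $\R^4$. Both results follow from a comparison between the index in the additional direction and the index of a Schr\"odinger operator given by the conformal Gauss map.
\end{abstract}

\section{Introduction}

The Willmore energy first appeared in the theory of elastic plates, and later in conformal geometry. For an immersion $\Phi$ of a closed connected oriented surface $\Sigma$ of genus $\gamma$ into $\R^n$, it is either of the two quantities
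\begin{align*}
W(\Phi) := \int_\Sigma |H|^2 d\vol_g, & & \Er(\Phi) := \int_\Sigma |\Arond|^2 d\vol_g = 2W(\Phi)+8\pi(\gamma-1).
\end{align*}
Here $g$ is the induced metric, $H$ the mean curvature and $\Arond$ the traceless second fundamental form. Critical points are called Willmore immersions. Willmore \cite{willmore1965} conjectured that the Clifford torus has the least energy among tori. This was proved in $\R^3$ by Fernando Marques and Andr\'e Neves \cite{marques2014}, and in every $\R^n$ in a recent preprint of Ruijie Ni and Peng Wang \cite{ni2026}.\\

Much less is known about the variational nature of the other critical points. There are many Willmore tori in $\R^3$, see for instance \cite{pinkall1985,ferus1990,babich1993}, and the solution of the Willmore conjecture does not say whether some of them are local minimizers. We consider two questions.
\begin{itemize}
\item Is the Clifford torus the only stable one among the Willmore tori of $\R^3$?
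\item Does the Morse index of a Willmore surface of given genus have to grow with its energy?
\end{itemize}
The second one is the lower bound in a problem of Tian Lan, Dorian Martino and Tristan Rivi\`ere \cite[Open Question II.5]{lan2025}. They ask for estimates of the index by the topology and the energy, in analogy with minimal surfaces \cite{chodosh2016}.

A Willmore immersion $\Phi:\Sigma\to\R^3$ is critical in $\R^n$ for every $n\geq 3$, and it has an index $\Ind_n(\Phi)$ in each of these spaces. These numbers satisfy
\begin{align}\label{splitting}
\Ind_n(\Phi) = \Ind_3(\Phi) + (n-3)\,\Ind^\perp(\Phi),
\end{align}
where the \textit{transverse index} $\Ind^\perp(\Phi)$ counts the negative variations in one direction orthogonal to $\R^3$. We answer both questions affirmatively for every $n\geq 4$.\\

The known results concern special families. Joel Weiner \cite{weiner1978} computed the second variation at minimal surfaces of spheres and proved that the Clifford torus is stable; see Rob Kusner and Peng Wang \cite{kusner2026} for recent work on this class. By Weiner's formula, the transverse index of a minimal surface of $\s^3$ is the number of Laplace eigenvalues in $(0,2)$. For minimal tori of $\s^3$, the first question with $n\geq4$ is therefore answered by a theorem of Sebasti\'an Montiel and Antonio Ros \cite{montiel1986}: only the Clifford torus is immersed by first eigenfunctions. For inversions of minimal surfaces of $\R^3$, Alexis Michelat \cite{michelat2016} bounded the index from above linearly in the energy. For Willmore spheres which are not round, Jonas Hirsch, Rob Kusner and Elena M\"ader-Baumdicker \cite{hirsch2019,hirsch2021} obtained $\Ind_3 = \frac{W}{4\pi}-3$. For general Willmore surfaces, Bennett Palmer \cite{palmer1991} gave sufficient conditions for instability, and Michelat--Rivi\`ere \cite{michelat2023} studied the index along sequences of bounded energy. To our knowledge, no lower bound growing with the energy was known for arbitrary Willmore surfaces of $\R^3$ of positive genus, for any $n$.\\

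Following Martino \cite{martino2023}, who proved energy quantization for Willmore surfaces with bounded energy and index, we relate the index to the conformal Gauss map $Y$, a harmonic map into the De Sitter space $(\s^{3,1},\eta)$. On a degenerating collar, he multiplies by a function $y$ a constant space-like vector which is almost orthogonal to $Y$. He then corrects this field into a variation through conformal Gauss maps. The leading term of the second variation is
\begin{align}\label{def_S_intro}
\Sr(y) := \int_\Sigma \left( |\g y|^2 - |\g Y|^2_\eta\, y^2 \right) d\vol_g.
\end{align}
The same form appears in our setting: if one adds a dimension, there is a constant vector which is exactly orthogonal to $Y$ on the whole surface, so no degeneration is needed. The difficulty is to turn a function $y$ into a variation of the immersion. We do this by solving an elliptic equation for complex valued variations, and the number of directions that we lose depends only on the genus. Let $\Ind_S(Y)$ be the index of \eqref{def_S_intro}. The following is contained in Theorem \ref{comparison}.

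\begin{theoremIntro}
Let $\Phi:\Sigma\to\R^3$ be a Willmore immersion whose Bryant quartic does not vanish identically. Then
\begin{align*}
\Ind_S(Y) - 4\gamma+3 \leq \Ind^\perp(\Phi) \leq \Ind_S(Y)+\gamma-1.
\end{align*}
In particular, $\Ind^\perp(\Phi)=\Ind_S(Y)-1$ if $\Sigma$ is a torus.
\end{theoremIntro}

If the quartic vanishes, we show that $\Ind^\perp(\Phi)=\frac{W(\Phi)}{4\pi}-1$. In the other case, a fourth order problem is replaced by a Schr\"odinger operator whose potential is nonnegative and has total mass $\Er(\Phi)$. The isoperimetric inequalities for eigenvalues apply to such an operator. This leads to our two main results, see Theorems \ref{rigidity} and \ref{energy_bound}.

\begin{theoremIntro}\label{intro_rigidity}
Let $n\geq 4$. An immersed Willmore torus of $\R^3$ is stable in $\R^n$ if and only if it is an embedding whose image is conformally equivalent to the Clifford torus by a M\"obius transformation.
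\end{theoremIntro}

\begin{theoremIntro}\label{intro_energy}
There exists a universal constant $C>0$ such that every Willmore immersion $\Phi:\Sigma\to\R^3$ of a closed connected oriented surface of genus $\gamma$ satisfies
\begin{align*}
\Er(\Phi) \leq C\big( \Ind_4(\Phi)+\gamma \big).
\end{align*}
If $\Sigma$ is a torus, then $W(\Phi)\leq 8\pi\big(\Ind_4(\Phi)+1\big)$.
\end{theoremIntro}

There is no assumption on the conformal class, the umbilic set or the embeddedness. The linear growth is optimal, and both statements are false for surfaces of $\R^4$ which do not lie in $\R^3$, see Remark \ref{optimality}. As a consequence of Theorem \ref{intro_energy}, the energy bound can be removed from the hypotheses of the quantization theorem of \cite{martino2023} when the index is computed in $\R^4$.

All the negative variations that we construct leave $\R^3$. We obtain no estimate of $\Ind_3$, and the two questions are not settled here for $n=3$.\\

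Several ingredients come from the theory of minimal surfaces. Complexifying the second variation and using the Riemann--Roch theorem is an idea of Micallef--Moore \cite{micallef1988}. Ejiri--Micallef \cite{ejiri2008} compared the area index with the energy index, up to the genus, by solving a $\bar\dr$-equation. The balancing argument in the proof of Theorem \ref{intro_rigidity} is the one of \cite{hersch1970,li1982,montiel1986}. The use of variations with logarithmic growth when the quartic vanishes follows \cite{michelat2016,hirsch2019}. The new ingredient is the identity of Proposition \ref{key_identity}.\\

\textbf{Organization of the paper:}\\
Section \ref{section_preliminaries} contains the notations and the known results that we use. In Section \ref{section_main_results}, we give the precise statements and outline the arguments. Sections \ref{proof_identity}, \ref{proof_comparison}, \ref{proof_rigidity} and \ref{proof_energy} are devoted to Proposition \ref{key_identity} and Theorems \ref{comparison}, \ref{rigidity} and \ref{energy_bound}, in this order. A formula for Bryant's quartic is checked in Appendix \ref{appendix_quartic}.

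\section{Preliminaries and notations}\label{section_preliminaries}

In the whole paper, $\Sigma$ is a closed connected oriented surface of genus $\gamma$ and $\Phi:\Sigma\to\R^3$ is a smooth Willmore immersion. The index of a quadratic form is the maximal dimension of a subspace on which it is negative definite. We extend real quadratic forms to complex valued functions as Hermitian forms. The complex index of the extension is equal to the real index of the original form.

\subsection{Willmore energy}

Let $N$ be the Gauss map of $\Phi$, $A=\scal{\g^2\Phi}{N}$, $H=\frac12\mathrm{tr}_g A$ and $\Arond=A-Hg$. In a complex coordinate $z=x^1+ix^2$, we write
\begin{align*}
g=e^{2\lambda}|dz|^2, & & dx=dx^1dx^2, & & \Arond=\vp\,dz^2+\bar\vp\,d\zb^2, & & \lap=4e^{-2\lambda}\dr_z\dr_\zb.
\end{align*}
Then $|\Arond|^2=8e^{-4\lambda}|\vp|^2$. The Gauss equation, the Codazzi equation and the Willmore equation $\lap H+|\Arond|^2H=0$ read
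\begin{align}
K &= -4e^{-2\lambda}\lambda_{z\zb} = H^2-\tfrac12|\Arond|^2, \label{gauss}\\
\vp_\zb &= \tfrac12 e^{2\lambda}H_z, \label{codazzi}\\
H_{z\zb} &= -2e^{-2\lambda}|\vp|^2H. \label{willmore}
\end{align}
All the densities that we integrate against $dx$ are independent of the coordinate, and integrals are taken over $\Sigma$.\\

We define $\Ind_n(\Phi)$ as the index of the form $V\mapsto \frac{d^2}{dt^2}W(\Phi+tV)_{|t=0}$ on $C^\infty(\Sigma,\R^n)$. Tangent fields belong to its kernel, so this is the usual index on normal variations. We say that $\Phi$ is stable in $\R^n$ if $\Ind_n(\Phi)=0$.\\

\textbf{Transverse variations:}\\
Given $v\in C^\infty(\Sigma,\R)$, let $\Phi_t:=(\Phi,tv):\Sigma\to\R^4$. The induced metric is $g_t=g+t^2dv\otimes dv$, and an orthonormal normal frame is
\begin{align*}
(N,0), & & (1+t^2|\g v|^2)^{-1/2}\big(-t\,d\Phi(\g v),1\big).
\end{align*}
The components of the second fundamental form in this frame are $A$ and $t(1+t^2|\g v|^2)^{-1/2}\g^2v$. Therefore,
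\begin{align*}
|H_{\Phi_t}|^2 &= H^2 - t^2HA(\g v,\g v)+\tfrac{t^2}{4}(\lap v)^2+O(t^4), &
d\vol_{g_t} &= \left(1+\tfrac{t^2}{2}|\g v|^2+O(t^4)\right)d\vol_g.
\end{align*}
We obtain $\frac{d^2}{dt^2}W(\Phi_t)_{|t=0}=\Tr(v)$, where for $v\in C^\infty(\Sigma,\C)$,
\begin{align}\label{def_T}
\Tr(v):=\int \left( \tfrac12|\lap v|^2 - 2H\Arond(\g v,\g\bar v) - H^2|\g v|^2 \right) d\vol_g.
\end{align}
We define $\Ind^\perp(\Phi)$ as the index of $\Tr$. The reflections of $\R^n$ in the last $n-3$ coordinates fix $\Phi$ and preserve $W$. Hence, the decomposition $\R^n=\R^3\oplus\R\oplus\cdots\oplus\R$ is orthogonal for the second variation. This proves \eqref{splitting}.

\subsection{Conformal Gauss map}

We refer to \cite{bryant1984,martino2023}. Let $\eta$ be the metric of signature $(+,+,+,+,-)$ on $\R^5$, and set
\begin{align*}
\nu:=\left(\Phi,\tfrac{|\Phi|^2-1}{2},\tfrac{|\Phi|^2+1}{2}\right), & & Y:=H\nu+\big(N,\scal{N}{\Phi},\scal{N}{\Phi}\big).
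\end{align*}
The conformal Gauss map $Y$ takes its values in $\s^{3,1}=\{|p|^2_\eta=1\}$ and satisfies
\begin{align}\label{derivative_Y}
Y_z=H_z\nu-2e^{-2\lambda}\vp\,\nu_\zb, & & |\g Y|^2_\eta=|\Arond|^2.
\end{align}
By Stokes' theorem, $\int|y_z|^2dx=\int|y_\zb|^2dx$ for any $y\in C^\infty(\Sigma,\C)$. So the Hermitian extension of \eqref{def_S_intro} is
\begin{align}\label{def_S}
\Sr(y)=\int\left(|\g y|^2-|\Arond|^2|y|^2\right)d\vol_g = \int\left(4|y_z|^2-8e^{-2\lambda}|\vp|^2|y|^2\right)dx.
\end{align}
This form is unchanged if we compose $\Phi$ with a conformal map into $\R^3$ or $\s^3$. Its index $\Ind_S(Y)$ is the analogue of the spectral index of a harmonic map into a sphere \cite{karpukhin2021}.\\

\textbf{Bryant's quartic:}\\
This is the differential $Q\,dz^4$ given by
\begin{align}\label{quartic}
Q:=\scal{Y_{zz}}{Y_{zz}}_\eta = 4e^{-2\lambda}\big(\vp\vp_{z\zb}-\vp_z\vp_\zb\big)+H^2\vp^2,
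\end{align}
see Appendix \ref{appendix_quartic}.

\begin{theorem}[Bryant \cite{bryant1984}]\label{bryant}
The differential $Q\,dz^4$ is holomorphic. If $Q\equiv0$, then after a translation, $\Phi^{-1}(0)$ is a nonempty finite set $\{p_1,\dots,p_m\}$ and $\Phi/|\Phi|^2$ is a minimal immersion of its complement. In this case, $W(\Phi)=4\pi m$.
\end{theorem}

The case $m=1$ is the round sphere, which is the only closed surface with $W=4\pi$ \cite{willmore1965}.

\subsection{Eigenvalues of surfaces}

Given a smooth metric $h$ on $\Sigma$, let $0=\mu_0(h)<\mu_1(h)\leq\cdots$ be the eigenvalues of $-\lap_h$. Let $\Lambda_k(\gamma)$ be the supremum of $\mu_k(h)\Area(\Sigma,h)$ over all such metrics. We use two refinements of a theorem of Korevaar \cite{korevaar1993}. They are due to Hassannezhad \cite{hassannezhad2011} and to Karpukhin--Nadirashvili--Penskoi--Polterovich \cite[Theorem 1.6]{knpp2020} respectively. There exists a universal constant $C_0$ such that for every $k\geq1$,
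\begin{align}\label{eigenvalue_bounds}
\Lambda_k(\gamma)\leq C_0(k+\gamma), & & \Lambda_k(\gamma)\leq 8\pi k\left\lfloor\frac{\gamma+3}{2}\right\rfloor.
\end{align}
We also use Hersch's lemma \cite{hersch1970,li1982}: given a finite positive measure without atoms on $\s^3$, there is a conformal transformation of $\s^3$ which sends it to a measure with center of mass $0\in\R^4$.

\section{Main results}\label{section_main_results}

\subsection{Statements}

For $v\in C^\infty(\Sigma,\C)$, we define
\begin{align}\label{def_DB}
Dv:=e^{2\lambda}\big(e^{-2\lambda}v_\zb\big)_\zb+H\bar\vp\,v, & & Bv:=2e^{-2\lambda}\vp\,v_\zb-H_zv.
\end{align}
The tensor $Dv\,d\zb^2$ is the $(0,2)$-part of $\g^2v+Hv\Arond$, and $Bv\,dz$ is the $(1,0)$-part of $\Arond(\g v,\cdot)-v\,dH$. So both are globally defined. Up to conjugation and normalization, $D$ is the Hill operator of the surface, see \cite{burstall2002}. These operators relate the forms $\Tr$ and $\Sr$.

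\begin{proposition}\label{key_identity}
For any $v,y\in C^\infty(\Sigma,\C)$, it holds
\begin{align}\label{identity}
\Tr(v)-\Sr(y) = 8\int e^{-2\lambda}|Dv-\bar\vp\,y|^2dx - 4\int|y_z+Bv|^2dx.
\end{align}
\end{proposition}

From this identity, we obtain the transverse index up to an error which depends only on the genus.

\begin{theorem}\label{comparison}
Let $\Phi:\Sigma\to\R^3$ be a Willmore immersion.
\begin{enumerate}
\item If $Q\not\equiv0$, then $\Ind_S(Y)-4\gamma+3\leq\Ind^\perp(\Phi)\leq\Ind_S(Y)+\gamma-1$.
\item If $Q\equiv0$, then $\Ind^\perp(\Phi)=\frac{W(\Phi)}{4\pi}-1$.
\end{enumerate}
\end{theorem}

The next two statements imply Theorems \ref{intro_rigidity} and \ref{intro_energy}, since $\Ind^\perp\leq\Ind_4$. We identify $\R^3\cup\{\infty\}$ with $\s^3$ by stereographic projection.

\begin{theorem}\label{rigidity}
Let $\Phi:\Sigma\to\R^3$ be a Willmore immersion of a torus and let $n\geq4$. The following are equivalent:
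\begin{enumerate}
\item $\Phi$ is stable in $\R^n$;
\item $\Ind^\perp(\Phi)=0$;
\item up to a conformal transformation of $\s^3$, $\Phi$ is a diffeomorphism onto $\s^1(1/\sqrt2)\times\s^1(1/\sqrt2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{energy_bound}
There exists a universal constant $C>0$ such that every Willmore immersion $\Phi:\Sigma\to\R^3$ satisfies
\begin{align*}
\Er(\Phi)\leq C\big(\Ind^\perp(\Phi)+\gamma\big).
\end{align*}
If $\gamma\geq1$, we also have the explicit bound
\begin{align}\label{explicit_bound}
\Er(\Phi)\leq 8\pi\left\lfloor\frac{\gamma+3}{2}\right\rfloor\big(\Ind^\perp(\Phi)+4\gamma-3\big).
\end{align}
\end{theorem}

\subsection{Sketch of the proofs}

\textbf{Proof of Proposition \ref{key_identity}:}\\
The pair $(\nu,Y)$ solves the linear system $D\nu=\bar\vp\,Y$, $Y_z=-B\nu$. The right-hand side of \eqref{identity} measures how far an arbitrary pair $(v,y)$ is from solving this system. When we expand it, the terms in $v$ give $\Tr(v)$ and the terms in $y$ give $-\Sr(y)$. The mixed terms form a divergence, because $\Phi$ is Willmore.\\

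\textbf{Proof of Theorem \ref{comparison}:}\\
If $Dv=\bar\vp\,y$, then $\Tr(v)\leq\Sr(y)$. Since $D$ has Fredholm index $4-4\gamma$, we can solve this equation for most of the negative directions $y$. We must then discard the solutions of $Dv=Bv=0$, on which $\Tr$ vanishes. Bryant's quartic shows that they form a space of dimension at most one. The opposite inequality is obtained by solving $y_z=-Bv$. When $Q\equiv0$, we use instead harmonic functions with logarithmic growth at the ends of the minimal surface.\\

\textbf{Proof of Theorems \ref{rigidity} and \ref{energy_bound}:}\\
A bound on $\Ind_S(Y)$ is a lower bound on an eigenvalue of the degenerate metric $|\Arond|^2g$. The area of this metric is $\Er(\Phi)$, so \eqref{eigenvalue_bounds} bounds the energy. For a stable torus, we get $\Ind_S(Y)=1$. We then test $\Sr$ on the coordinates of the immersion in $\s^3$. In genus one, the Gauss--Bonnet theorem forces equality in the resulting estimate.

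\section{Proof of Proposition \ref{key_identity}}\label{proof_identity}

Given $v\in C^\infty(\Sigma,\C)$, we set
\begin{align*}
X:=e^{-2\lambda}v_\zb, & & U:=e^{-2\lambda}v_{z\zb}=X_z+2\lambda_zX.
\end{align*}
The vector field $X\dr_z$ and the function $U=\frac14\lap v$ are globally defined. Differentiating $U$ and using \eqref{gauss}, we get
\begin{align}\label{commutation}
U_\zb=e^{-2\lambda}\big(e^{2\lambda}X_\zb\big)_z-\tfrac12Kv_\zb.
\end{align}

We first write $\Tr$ as a difference of two squares.

\begin{lemma}\label{two_squares}
For any $v\in C^\infty(\Sigma,\C)$, it holds $\Tr(v)=\int\big(8e^{-2\lambda}|Dv|^2-4|Bv|^2\big)dx$.
\end{lemma}

\begin{proof}
We have $Dv=e^{2\lambda}X_\zb+H\bar\vp v$ and $Bv=2\vp X-H_zv$. So the right-hand side is $I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\int\big(8e^{2\lambda}|X_\zb|^2-16|\vp|^2|X|^2\big)dx,\\
I_2&:=16\re\int\vp\bar v\,\big(HX_\zb+H_\zb X\big)dx,\\
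I_3&:=\int\big(8e^{-2\lambda}H^2|\vp|^2-4|H_z|^2\big)|v|^2dx.
\end{align*}

\underline{Computation of $I_1$:}\\
We multiply \eqref{commutation} by $\overline{v_\zb}=e^{2\lambda}\bar X$ and integrate by parts on both sides. This gives
\begin{align*}
\int e^{2\lambda}|X_\zb|^2dx=\int\left(e^{-2\lambda}|v_{z\zb}|^2-\tfrac12K|v_\zb|^2\right)dx.
\end{align*}
Since $16|\vp|^2|X|^2=2|\Arond|^2|v_\zb|^2$ and $4K+2|\Arond|^2=4H^2$, we obtain
\begin{align}\label{I1}
I_1=\frac12\int|\lap v|^2d\vol_g-4\int H^2|v_\zb|^2dx.
\end{align}

\underline{Computation of $I_2$:}\\
We apply Stokes' theorem to the $1$-form $H\vp\bar vX\,dz$, and then we use \eqref{codazzi}:
\begin{align*}
I_2&=-16\re\int HX\big(\vp_\zb\,\bar v+\vp\,\dr_\zb\bar v\big)dx\\
&=-4\re\int(H^2)_z\,v_\zb\,\bar v\,dx-16\re\int e^{-2\lambda}H\vp\,v_\zb\,\dr_\zb\bar v\,dx.
\end{align*}
We integrate the first term by parts. For the second one, we note that $\Arond(\g v,\g\bar v)=8e^{-4\lambda}\re(\vp\,v_\zb\,\dr_\zb\bar v)$. Hence,
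\begin{align}\label{I2}
I_2=4\int H^2\big(|v_\zb|^2+\re(\bar v\,v_{z\zb})\big)dx-2\int H\Arond(\g v,\g\bar v)\,d\vol_g.
\end{align}

\underline{Computation of $I_3$:}\\
By \eqref{willmore}, the coefficient of $|v|^2$ is $-4HH_{z\zb}-4|H_z|^2=-2(H^2)_{z\zb}$. Therefore,
\begin{align}\label{I3}
I_3=-2\int H^2\big(|v|^2\big)_{z\zb}\,dx=-4\int H^2\re(\bar v\,v_{z\zb})\,dx-\int H^2|\g v|^2d\vol_g.
\end{align}
The sum of \eqref{I1}, \eqref{I2} and \eqref{I3} is \eqref{def_T}.
\end{proof}

The second lemma takes care of the mixed terms.

\begin{lemma}\label{conservation}
For any $v\in C^\infty(\Sigma,\C)$, it holds $(Bv)_\zb=2e^{-2\lambda}\vp\,Dv$.
\end{lemma}

\begin{proof}
By \eqref{codazzi}, we have $2\vp_\zb X=H_zv_\zb$. Together with \eqref{willmore}, this gives
\begin{align*}
(Bv)_\zb=2\vp X_\zb+2\vp_\zb X-H_zv_\zb-H_{z\zb}v=2\vp X_\zb+2e^{-2\lambda}|\vp|^2Hv=2e^{-2\lambda}\vp\,Dv.
\end{align*}
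\end{proof}

We now expand the right-hand side of \eqref{identity}. By Lemma \ref{two_squares} and \eqref{def_S}, it is equal to
\begin{align*}
\Tr(v)-\Sr(y)-8\re\int\big(2e^{-2\lambda}\vp\,\bar y\,Dv+Bv\,\dr_\zb\bar y\big)dx.
\end{align*}
By Lemma \ref{conservation}, the last integrand is $(\bar y\,Bv)_\zb$. Its integral vanishes since $\bar y\,Bv\,dz$ is a smooth $1$-form on $\Sigma$. This proves Proposition \ref{key_identity}.

\section{Proof of Theorem \ref{comparison}}\label{proof_comparison}

\subsection{The case of a nonzero quartic}

We assume that $Q\not\equiv0$. Since $Q$ is holomorphic, its zeros are isolated. By \eqref{quartic}, $\vp$ cannot vanish on a nonempty open set. So the open set
\begin{align*}
\Omega:=\{\vp\neq0\}\cap\{Q\neq0\}
\end{align*}
is dense in $\Sigma$. We start with the directions for which \eqref{identity} gives no strict inequality.

\begin{lemma}\label{degenerate_directions}
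The space $\Kr:=\{v\in C^\infty(\Sigma,\C):Dv=0,\ Bv=0\}$ has complex dimension at most $1$.
\end{lemma}

\begin{proof}
Given $v\in\Kr$, consider the function
\begin{align*}
P(v):=4e^{-2\lambda}\big(v_zv_\zb-v\,v_{z\zb}\big)-H^2v^2=4Xv_z-4vU-H^2v^2.
\end{align*}
It is smooth and globally defined on $\Sigma$. We show that it is holomorphic. Since $Xv_{z\zb}=v_\zb U$, we have
\begin{align*}
P(v)_\zb=4X_\zb v_z-4vU_\zb-2HH_\zb v^2-2H^2vv_\zb.
\end{align*}
The equation $Dv=0$ means that $e^{2\lambda}X_\zb=-H\bar\vp v$. Using \eqref{commutation}, and then \eqref{gauss} and the conjugate of \eqref{codazzi}, we obtain
\begin{align*}
P(v)_\zb&=-4e^{-2\lambda}H\bar\vp\,vv_z+4e^{-2\lambda}v\,(H\bar\vp v)_z+2(K-H^2)vv_\zb-2HH_\zb v^2\\
&=4e^{-2\lambda}H_z\bar\vp\,v^2-8e^{-4\lambda}|\vp|^2vv_\zb\\
&=-4e^{-2\lambda}\bar\vp\,v\,Bv=0.
\end{align*}
Hence $P(v)$ is constant, and $P$ defines a complex quadratic form on $\Kr$.

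By \eqref{codazzi}, we have $Bv=2e^{-2\lambda}(\vp v_\zb-\vp_\zb v)$. So in any chart of $\Omega$, we can write $v=f\vp$ with $f$ holomorphic. Then \eqref{quartic} gives
\begin{align*}
P(v)=4e^{-2\lambda}f^2\big(\vp_z\vp_\zb-\vp\vp_{z\zb}\big)-H^2f^2\vp^2=-f^2Q.
\end{align*}
If $P(v)=0$, then $v$ vanishes on $\Omega$, and thus on $\Sigma$. But a quadratic form on a complex space of dimension at least $2$ always vanishes at some nonzero vector. So $\dim\Kr\leq1$.
\end{proof}

\begin{lemma}\label{fredholm}
The operator $v\mapsto Dv\,d\zb^2$ is elliptic, and its complex Fredholm index from $W^{2,2}$ to $L^2$ is $4-4\gamma$.
\end{lemma}

\begin{proof}
Up to a term of order zero and to the bundle isomorphisms given by $g$, this operator is the composition of $\bar\dr$ acting on functions with $\bar\dr$ acting on the sections $X\dr_z$ of the holomorphic tangent bundle. By the Riemann--Roch theorem, their indices are $1-\gamma$ and $3-3\gamma$.
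\end{proof}

\underline{Proof of the lower bound:}\\
Let $k:=\Ind_S(Y)$ and let $F\subset C^\infty(\Sigma,\C)$ be a complex subspace of dimension $k$ on which $\Sr$ is negative definite. By Lemma \ref{fredholm}, the operator
\begin{align*}
(v,y)\in W^{2,2}(\Sigma,\C)\times F\mapsto(Dv-\bar\vp\,y)\,d\zb^2\in L^2
\end{align*}
is Fredholm with index $k+4-4\gamma$. Its kernel $\Nr$ has at least this dimension, and consists of smooth pairs by elliptic regularity. It contains $\Kr\times\{0\}$. Let $\Nr'$ be a complement of $\Kr\times\{0\}$ in $\Nr$. By Lemma \ref{degenerate_directions}, $\dim\Nr'\geq k+3-4\gamma$.

Let $(v,y)\in\Nr'$ be nonzero. Proposition \ref{key_identity} gives
\begin{align*}
\Tr(v)=\Sr(y)-4\int|y_z+Bv|^2dx.
\end{align*}
If $y\neq0$, then $\Sr(y)<0$. If $y=0$, then $Dv=0$ and $v\notin\Kr$, so $Bv\not\equiv0$. In both cases $\Tr(v)<0$, and in particular $v\neq0$. So the map $(v,y)\mapsto v$ is injective on $\Nr'$, and $\Tr$ is negative definite on its image. Therefore $\Ind^\perp(\Phi)\geq k+3-4\gamma$.\\

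\underline{Proof of the upper bound:}\\
Let $\ell:=\Ind^\perp(\Phi)$ and let $G\subset C^\infty(\Sigma,\C)$ be a complex subspace of dimension $\ell$ on which $\Tr$ is negative definite. The operator
\begin{align*}
(v,y)\in G\times W^{1,2}(\Sigma,\C)\mapsto(y_z+Bv)\,dz\in L^2
\end{align*}
is Fredholm with index $\ell+1-\gamma$. Let $(v,y)$ be a nonzero element of its kernel. It is smooth, and Proposition \ref{key_identity} gives
\begin{align*}
\Sr(y)=\Tr(v)-8\int e^{-2\lambda}|Dv-\bar\vp\,y|^2dx.
\end{align*}
If $v\neq0$, this is negative. If $v=0$, then $y$ is a nonzero constant and $\Sr(y)=-|y|^2\Er(\Phi)<0$. As above, we conclude that $\Ind_S(Y)\geq\ell+1-\gamma$.

\subsection{The case of a vanishing quartic}

We assume that $Q\equiv0$ and we use the notations of Theorem \ref{bryant}. We have to show that $\Ind^\perp(\Phi)=m-1$. In this section, functions are real valued. Let
\begin{align*}
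\rho:=|\Phi|^2, & & \Sigma^*:=\Sigma\setminus\{p_1,\dots,p_m\}, & & Z:=\{v\in W^{2,2}(\Sigma):v(p_1)=\cdots=v(p_m)=0\}.
\end{align*}
The form $\Tr$ is continuous on $W^{2,2}(\Sigma)$. It is associated with a self-adjoint elliptic operator $L$ with smooth coefficients and leading term $\frac12\lap^2$. Its index is the number of negative eigenvalues of $L$.

In dimension $2$, a distribution of $W^{-2,2}$ supported at a point is a multiple of the Dirac mass, as one sees on the Fourier transform. So every continuous linear form on $W^{2,2}(\Sigma)$ which vanishes on $C^\infty_c(\Sigma^*)$ is a combination of the $\delta_{p_j}$. By the Hahn--Banach theorem, $C^\infty_c(\Sigma^*)$ is dense in $Z$.

\begin{lemma}\label{inverted_form}
For any $v\in C^\infty_c(\Sigma^*)$, it holds $\Tr(v)=\frac12\int\rho^2\big(\lap(v/\rho)\big)^2d\vol_g$.
\end{lemma}

\begin{proof}
Let $\iota(x):=x/|x|^2$ be the inversion of $\R^4$. Then $\iota\circ(\Phi,tv)$ is a compactly supported variation of the minimal immersion $\iota\circ\Phi$, with velocity $(0,v/\rho)$. The density $(|H|^2-K)\,d\vol$ is conformally invariant in any codimension, and the integral of $K$ is not affected by compactly supported variations. So $\Tr(v)$ is the second derivative of $W$ along this variation. Since $\iota\circ\Phi$ is critical, this derivative depends only on the velocity. We conclude by applying \eqref{def_T} to $\iota\circ\Phi$, which has zero mean curvature and induced metric $\rho^{-2}g$.
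\end{proof}

\underline{Proof of the upper bound:}\\
By Lemma \ref{inverted_form} and density, $\Tr\geq0$ on $Z$. Adding a constant to $v$ does not change $\Tr(v)$. So $\Tr\geq0$ on $Z\oplus\R$, which has codimension $m-1$. Hence $\Ind^\perp(\Phi)\leq m-1$.\\

\underline{Proof of the lower bound:}\\
Let $a\in\R^m$ with $\sum_ja_j=0$. Let $h_a$ be the solution with zero average of $\lap h_a=2\pi\sum_ja_j\delta_{p_j}$, and set $v_a:=\rho h_a$. In a coordinate centered at $p_j$, the function $h_a-a_j\log|z|$ is smooth, and $\rho$ is smooth and comparable to $|z|^2$. Therefore $v_a\in Z$, and $v_a$ is smooth near $p_j$ only if $a_j=0$.

Since $h_a$ is harmonic on $\Sigma^*$, Lemma \ref{inverted_form} shows that $Lv_a=0$ on $\Sigma^*$. So $Lv_a\in W^{-2,2}(\Sigma)$ is a combination of the $\delta_{p_j}$. As $v_a\in Z$, we obtain $\Tr(v_a)=0$.

Assume that $\Ind^\perp(\Phi)<m-1$. The map $a\mapsto v_a$ is linear, so there exists $a\neq0$ such that $v_a$ is $L^2$-orthogonal to all the eigenfunctions of $L$ with negative eigenvalue. Together with $\Tr(v_a)=0$, this gives $Lv_a=0$ on $\Sigma$. Then $v_a$ is smooth, so $a=0$. This is a contradiction, and Theorem \ref{comparison} is proved.

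\section{Proof of Theorem \ref{rigidity}}\label{proof_rigidity}

We first characterize the tori with the smallest possible spectral index.

\begin{lemma}\label{spectral_index_one}
Let $\Sigma$ be a torus. Then $\Ind_S(Y)=1$ if and only if $\Phi$ is, up to a conformal transformation of $\s^3$, a diffeomorphism onto the Clifford torus.
\end{lemma}

\begin{proof}
The Clifford torus is isometric to $\R^2/\Gamma_0$ with $\Gamma_0=\sqrt2\pi\Z^2$, and it satisfies $|\Arond|^2=2$. Its eigenfunctions are the functions $e^{i\scal{\xi}{x}}$ with $\xi\in\Gamma_0^*=\sqrt2\Z^2$, and the eigenvalues are $|\xi|^2$. Only the constants have an eigenvalue below $2$, so $\Ind_S(Y)=1$.

Conversely, assume that $\Ind_S(Y)=1$. Consider the measure $d\sigma:=|\Arond|^2d\vol_g$. We have $\Sr(1)=-\Er(\Phi)<0$. So $\Sr$ is nonnegative on the $\Sr$-orthogonal complement of the constants, which is
\begin{align*}
Z_1:=\left\{y\in C^\infty(\Sigma,\R):\int y\,d\sigma=0\right\}.
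\end{align*}
The fibers of $\Phi$ are finite, so $\Phi_*\sigma$ has no atoms. By Hersch's lemma, there is an immersion $\Psi:\Sigma\to\s^3$, obtained from $\Phi$ by a conformal transformation, whose four coordinates belong to $Z_1$.

The Gauss equation in $\s^3$ and the Gauss--Bonnet theorem on the torus give $\Er(\Phi)=2\int(1+H_\Psi^2)\,d\vol_{g_\Psi}$. By the conformal invariance of $\Sr$, we obtain
\begin{align*}
0\leq\sum_{i=1}^4\Sr(\Psi^i)=2\Area(\Sigma,g_\Psi)-\Er(\Phi)=-2\int H_\Psi^2\,d\vol_{g_\Psi}.
\end{align*}
So $\Psi$ is minimal and $\Sr(\Psi^i)=0$ for each $i$. Since $\Sr\geq0$ on $Z_1$, each $\Psi^i$ is $\Sr$-orthogonal to $Z_1$. It is also $\Sr$-orthogonal to the constants. Hence,
\begin{align*}
\lap_{g_\Psi}\Psi+|\Arond_\Psi|^2\Psi=0.
\end{align*}
A minimal immersion into $\s^3$ satisfies $\lap_{g_\Psi}\Psi=-2\Psi$. Therefore $|A_\Psi|^2=2$ everywhere. By \cite{lawson1969,chern1970}, a minimal surface of $\s^3$ with this property is locally congruent to the Clifford torus. Since $\Sigma$ is closed and connected, $\Psi$ is, up to an isometry, a Riemannian covering $\R^2/\Gamma\to\R^2/\Gamma_0$ for some sublattice $\Gamma\subset\Gamma_0$.

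Assume that $\Gamma\neq\Gamma_0$. Then there is a frequency $\xi\in\Gamma^*\setminus\Gamma_0^*$. After subtracting an element of $\Gamma_0^*$, both coordinates of $\xi$ have absolute value at most $1/\sqrt2$. So $|\xi|^2\in(0,1]$ is an eigenvalue of $g_\Psi$, and $\Ind_S(Y)\geq2$. This contradiction shows that $\Gamma=\Gamma_0$.
\end{proof}

We can now prove Theorem \ref{rigidity}. The first assertion implies the second one by \eqref{splitting}.

Assume that $\Ind^\perp(\Phi)=0$. If $Q\equiv0$, Theorem \ref{comparison} gives $W(\Phi)=4\pi$, which is impossible for a torus. So $Q\not\equiv0$, and Theorem \ref{comparison} with $\gamma=1$ gives $\Ind_S(Y)=1$. The third assertion follows from Lemma \ref{spectral_index_one}.

Finally, assume the third assertion. Then $W(\Phi)=2\pi^2\notin4\pi\Z$, so $Q\not\equiv0$. By Lemma \ref{spectral_index_one} and Theorem \ref{comparison}, we have $\Ind^\perp(\Phi)=0$. By Weiner's theorem \cite{weiner1978}, $\Ind_3(\Phi)=0$. So $\Ind_n(\Phi)=0$ by \eqref{splitting}.

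\section{Proof of Theorem \ref{energy_bound}}\label{proof_energy}

The metric $|\Arond|^2g$ degenerates at the umbilic points, so we regularize it before applying \eqref{eigenvalue_bounds}.

\begin{lemma}\label{energy_by_spectral_index}
Assume that $\Phi$ is not totally umbilic and let $k:=\Ind_S(Y)$. Then $k\geq1$ and $\Er(\Phi)\leq\Lambda_k(\gamma)$.
\end{lemma}

\begin{proof}
Since $\Sr(1)<0$, we have $k\geq1$. We can choose a subspace of $C^\infty(\Sigma,\R)$ of dimension $k$ which contains the constants and on which $\Sr$ is negative definite. Its $\Sr$-orthogonal complement $Z_k$ has codimension $k$, and $\Sr\geq0$ on $Z_k$.

Every $y\in Z_k$ satisfies $\int|\Arond|^2y\,d\vol_g=0$. By the Poincar\'e inequality, there is a constant $c=c(\Phi)$ such that $\int y^2d\vol_g\leq c\int|\g y|^2d\vol_g$ on $Z_k$. For $\ve>0$, consider the smooth metric $h_\ve:=(|\Arond|^2+\ve)g$. For any $y\in Z_k$, it holds
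\begin{align*}
\int y^2d\vol_{h_\ve}\leq(1+c\ve)\int|\g y|^2d\vol_g=(1+c\ve)\int|dy|^2_{h_\ve}d\vol_{h_\ve}.
\end{align*}
By the min-max principle, $\mu_k(h_\ve)\geq(1+c\ve)^{-1}$. Therefore,
\begin{align*}
\Er(\Phi)\leq\Area(\Sigma,h_\ve)\leq(1+c\ve)\Lambda_k(\gamma).
\end{align*}
We conclude by letting $\ve\to0$.
\end{proof}

If $Q\equiv0$, Theorem \ref{comparison} gives
\begin{align*}
\Er(\Phi)=2W(\Phi)+8\pi(\gamma-1)=8\pi\big(\Ind^\perp(\Phi)+\gamma\big).
\end{align*}
This implies both estimates, since $\gamma\leq4\gamma-3$ when $\gamma\geq1$.

If $Q\not\equiv0$, then $\Phi$ is not totally umbilic, and Theorem \ref{comparison} gives $\Ind_S(Y)\leq\Ind^\perp(\Phi)+4\gamma-3$. By Lemma \ref{energy_by_spectral_index}, the second inequality of \eqref{eigenvalue_bounds} yields \eqref{explicit_bound}. The first one yields
\begin{align*}
\Er(\Phi)\leq C_0\big(\Ind^\perp(\Phi)+5\gamma-3\big).
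\end{align*}
This proves Theorem \ref{energy_bound} with $C=\max(8\pi,5C_0)$.

\begin{remark}\label{optimality}
The linear growth cannot be improved. Consider the covering $\R^2/j\Gamma_0\to\R^2/\Gamma_0$ of the Clifford torus, whose energy is $W=2\pi^2j^2$. By Theorem \ref{comparison}, its transverse index is the number of $\xi\in j^{-1}\Gamma_0^*$ with $0<|\xi|^2<2$. In $\s^3$, its second variation is a positive multiple of $\int u(\lap+2)(\lap+4)u$, see \cite{weiner1978}. So $\Ind_3$ counts the frequencies with $2<|\xi|^2<4$. Hence $\Ind_4\sim2\pi j^2=W/\pi$ as $j\to\infty$.

The assumption that the surface lies in $\R^3$ cannot be dropped. Immersions into $\R^4$ with a holomorphic twistor lift minimize $W$ in their regular homotopy class \cite{friedrich1984}, so they are stable. They include tori of arbitrarily large energy.
\end{remark}

\appendix

\section{Bryant's quartic in conformal coordinates}\label{appendix_quartic}

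We check \eqref{quartic}. Differentiating \eqref{derivative_Y}, we obtain
\begin{align*}
Y_{zz}=H_{zz}\nu+H_z\nu_z-2\big(e^{-2\lambda}\vp\big)_z\nu_\zb-2e^{-2\lambda}\vp\,\nu_{z\zb}.
\end{align*}
We extend $\eta$ bilinearly to $\C^5$. The scalar products between $\nu,\nu_z,\nu_\zb,\nu_{z\zb}$ all vanish, except
\begin{align*}
\scal{\nu_z}{\nu_\zb}_\eta=-\scal{\nu}{\nu_{z\zb}}_\eta=\tfrac12e^{2\lambda}, & & \scal{\nu_{z\zb}}{\nu_{z\zb}}_\eta=|\Phi_{z\zb}|^2=\tfrac14e^{4\lambda}H^2.
\end{align*}
Therefore,
\begin{align*}
Q=2\vp H_{zz}-2e^{2\lambda}H_z\big(e^{-2\lambda}\vp\big)_z+H^2\vp^2.
\end{align*}
By \eqref{codazzi}, we have $H_z=2e^{-2\lambda}\vp_\zb$. So
\begin{align*}
Q=4e^{-2\lambda}\vp\big(\vp_{z\zb}-2\lambda_z\vp_\zb\big)-4e^{-2\lambda}\vp_\zb\big(\vp_z-2\lambda_z\vp\big)+H^2\vp^2.
\end{align*}
The terms containing $\lambda_z$ cancel, and we obtain \eqref{quartic}.

\begin{thebibliography}{99}

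\bibitem{babich1993}
M.~Babich and A.~Bobenko.
\newblock Willmore tori with umbilic lines and minimal surfaces in hyperbolic space.
\newblock {\em Duke Math. J.}, 72:151--185, 1993.

\bibitem{bryant1984}
R.~L. Bryant.
\newblock A duality theorem for Willmore surfaces.
\newblock {\em J. Differential Geom.}, 20:23--53, 1984.

\bibitem{burstall2002}
F.~Burstall, F.~Pedit, and U.~Pinkall.
\newblock Schwarzian derivatives and flows of surfaces.
\newblock {\em Contemp. Math.}, 308:39--61, 2002.

\bibitem{chern1970}
S.~S. Chern, M.~do~Carmo, and S.~Kobayashi.
\newblock Minimal submanifolds of a sphere with second fundamental form of constant length.
\newblock In {\em Functional Analysis and Related Fields}, pages 59--75. Springer, 1970.

\bibitem{chodosh2016}
O.~Chodosh and D.~Maximo.
\newblock On the topology and index of minimal surfaces.
\newblock {\em J. Differential Geom.}, 104:399--418, 2016.

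\bibitem{ejiri2008}
N.~Ejiri and M.~Micallef.
\newblock Comparison between second variation of area and second variation of energy of a minimal surface.
\newblock {\em Adv. Calc. Var.}, 1:223--239, 2008.

\bibitem{ferus1990}
D.~Ferus and F.~Pedit.
\newblock $S^1$-equivariant minimal tori in $S^4$ and $S^1$-equivariant Willmore tori in $S^3$.
\newblock {\em Math. Z.}, 204:269--282, 1990.

\bibitem{friedrich1984}
T.~Friedrich.
\newblock On surfaces in four-spaces.
\newblock {\em Ann. Global Anal. Geom.}, 2:257--287, 1984.

\bibitem{hassannezhad2011}
A.~Hassannezhad.
\newblock Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem.
\newblock {\em J. Funct. Anal.}, 261:3419--3436, 2011.

\bibitem{hersch1970}
J.~Hersch.
\newblock Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 270:1645--1648, 1970.

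\bibitem{hirsch2021}
J.~Hirsch, R.~Kusner, and E.~M\"ader-Baumdicker.
\newblock Geometry of complete minimal surfaces at infinity and the Willmore index of their inversions.
\newblock Preprint, 2021.

\bibitem{hirsch2019}
J.~Hirsch and E.~M\"ader-Baumdicker.
\newblock On the index of Willmore spheres.
\newblock arXiv:1905.04185, 2019.

\bibitem{karpukhin2021}
M.~Karpukhin.
\newblock Index of minimal spheres and isoperimetric eigenvalue inequalities.
\newblock {\em Invent. Math.}, 223:335--377, 2021.

\bibitem{knpp2020}
M.~Karpukhin, N.~Nadirashvili, A.~V. Penskoi, and I.~Polterovich.
\newblock Conformally maximal metrics for Laplace eigenvalues on surfaces.
\newblock arXiv:2003.02871, 2020.

\bibitem{korevaar1993}
N.~Korevaar.
\newblock Upper bounds for eigenvalues of conformal metrics.
\newblock {\em J. Differential Geom.}, 37:73--93, 1993.

\bibitem{kusner2026}
R.~Kusner and P.~Wang.
\newblock Willmore stability of minimal surfaces in the $n$-sphere.
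\newblock arXiv:2611.26238, 2026.

\bibitem{lan2025}
T.~Lan, D.~Martino, and T.~Rivi\`ere.
\newblock The analysis of Willmore surfaces and its generalizations in higher dimensions.
\newblock arXiv:2511.01777, 2025.

\bibitem{lawson1969}
H.~B. Lawson.
\newblock Local rigidity theorems for minimal hypersurfaces.
\newblock {\em Ann. of Math.}, 89:187--197, 1969.

\bibitem{li1982}
P.~Li and S.-T. Yau.
\newblock A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces.
\newblock {\em Invent. Math.}, 69:269--291, 1982.

\bibitem{marques2014}
F.~C. Marques and A.~Neves.
\newblock Min-max theory and the Willmore conjecture.
\newblock {\em Ann. of Math.}, 179:683--782, 2014.

\bibitem{martino2023}
D.~Martino.
\newblock Energy quantization for Willmore surfaces with bounded index.
\newblock arXiv:2305.08668, 2023.

\bibitem{micallef1988}
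M.~J. Micallef and J.~D. Moore.
\newblock Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes.
\newblock {\em Ann. of Math.}, 127:199--227, 1988.

\bibitem{michelat2016}
A.~Michelat.
\newblock Morse index of Willmore spheres in $S^3$.
\newblock arXiv:1603.09269, 2016.

\bibitem{michelat2023}
A.~Michelat and T.~Rivi\`ere.
\newblock Morse index stability of Willmore immersions I.
\newblock arXiv:2306.04608, 2023.

\bibitem{montiel1986}
S.~Montiel and A.~Ros.
\newblock Minimal immersions of surfaces by the first eigenfunctions and conformal area.
\newblock {\em Invent. Math.}, 83:153--166, 1986.

\bibitem{ni2026}
R.~Ni and P.~Wang.
\newblock The Willmore conjecture for $2$-tori in the $n$-sphere.
\newblock arXiv:2612.14351, 2026.

\bibitem{palmer1991}
B.~Palmer.
\newblock The conformal Gauss map and the stability of Willmore surfaces.
\newblock {\em Ann. Global Anal. Geom.}, 9:305--317, 1991.

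\bibitem{pinkall1985}
U.~Pinkall.
\newblock Hopf tori in $S^3$.
\newblock {\em Invent. Math.}, 81:379--386, 1985.

\bibitem{weiner1978}
J.~L. Weiner.
\newblock On a problem of Chen, Willmore, et al.
\newblock {\em Indiana Univ. Math. J.}, 27:19--35, 1978.

\bibitem{willmore1965}
T.~J. Willmore.
\newblock Note on embedded surfaces.
\newblock {\em An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat.}, 11B:493--496, 1965.

\end{thebibliography}

\end{document}
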